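\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RC}[1]{\mathcal{R}_{\mathbf 0}(#1)}
\newcommand{\NG}[1]{\mathrm{NG}(#1)}
\newcommand{\cell}{P_{24}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{On the Realization Space of the 24-Cell, Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
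\maketitle

\begin{abstract}
Rastanawi, Sinn and Ziegler (2020) proved that the centered realization space of the 24-cell has dimension between $48$ and $52$, that near some of its points it is a smooth manifold of the expected dimension $48$, and that it is not smooth at the regular realization. Their proof rests on symbolic computations with a $144\times192$ Jacobian matrix.

We give a short proof by hand. Along explicit curves of 24-cells, the coefficients of a linear dependence among the rows of the Jacobian are multiplied by a power of $(1-t)/(1+t)$ when followed around a cycle, so they vanish for $t\ne0$. At the regular realization, one explicit dependence puts the realization space on a quadratic cone that does not contain the span of the tangents to these curves. A separate argument shows that the space is not even a topological manifold at this point, which they had left open.
\end{abstract}

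\section{Introduction}

How many parameters does a polytope of a given combinatorial type have? The question is due to Legendre, and for $3$-polytopes the Legendre--Steinitz theorem answers it: the realizations form a manifold of dimension $f_1+6$. For a $d$-polytope $P$, Robertson \cite{Rob} recorded a realization by its $f_0$ vertices and its $f_{d-1}$ facet normals, subject to one quadratic equation for each of the $f_{0,d-1}$ vertex-facet incidences. If these equations have independent gradients, the resulting space $\RC P$ is a manifold of dimension
\[
\NG P:=d(f_0+f_{d-1})-f_{0,d-1},
\]
the ``natural guess.'' The universality theorems of Mn\"ev \cite{Mnev} and Richter-Gebert \cite{RG} show that realization spaces can be very far from manifolds, but their examples are built for that purpose.

Rastanawi, Sinn and Ziegler \cite{RSZ} discovered that a singularity occurs already for a classical polytope, the 24-cell $\cell$. It has $24$ vertices, $24$ octahedral facets and $144$ incidences, so $\NG\cell=192-144=48$. Their result is the following.

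\begin{theorem}[Rastanawi, Sinn \& Ziegler {\cite[5.7--5.10]{RSZ}}]\label{thm:main}
The space $\RC\cell\subset\R^{192}$ has these properties.
\begin{enumerate}[\rm(i)]
\item Its dimension is at least $48$ and at most $52$.
\item Arbitrarily close to the regular realization there are points where the Jacobian has full rank $144$. Near such a point, $\RC\cell$ is a smooth manifold of dimension $48$.
\item It is not a smooth submanifold, or even a $C^1$-submanifold, near any realization that is projectively equivalent to a regular one.
\end{enumerate}
\end{theorem}

In \cite{RSZ}, part (ii) and the lower bound come from symbolic rank computations along eight curves. Part (iii) comes from computing the $48$-dimensional kernels along these curves, orthogonalizing their bases, and comparing the limits. Recently Brysiewicz \& Sinn \cite{BS} showed by another computer calculation that the local dimension at the regular realization is exactly $48$; for the smooth points and the singularity they refer to \cite{RSZ}.

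Here we prove Theorem~\ref{thm:main} from scratch, in Sections \ref{sec:spaces}--\ref{sec:24}. We work with \emph{stresses}, the linear dependences among the rows of the Jacobian, and replace the two computations as follows.
\begin{itemize}
\item Along the curves, the equations for a stress imply relations with only two terms. Following them around a cycle shows that the stress is zero (Proposition~\ref{prop:nostress}).
\item The curves can be indexed by skew-symmetric sign matrices. Changing one sign changes the tangent vector by an infinitesimal rotation of four vertices and four facets, and one explicit stress rules this rotation out (Theorem~\ref{thm:singular}).
\end{itemize}

Several ingredients are borrowed. The Jacobian criterion is Robertson's. Realizing the 24-cell by moving eight vertices over a fixed cube goes back to Paffenholz \cite{Paf}. Our $64$ curves are the eight curves of \cite{RSZ} with the signs chosen freely, and the plan of comparing several curves through the regular realization is theirs too. So is the argument for the upper bound, which never needed a computer. The quadratic form of a stress is the second-order test of rigidity theory, see Connelly \& Whiteley \cite{CW}; it is applied to polytopes by Adrian-Himmelmann, Winter \& Zhang \cite{AWZ} and to the 24-cell in \cite{BS}.

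The authors of \cite{RSZ} doubted that $\RC\cell$ is a topological manifold. In Section~\ref{sec:top}, which is not needed for Theorem~\ref{thm:main}, we confirm this doubt; to our knowledge that result is new. We do not revisit their census of $4$-polytopes with at most eight vertices, and we do not decide whether $\RC\cell$ has dimension $48$ everywhere.

\section{Realization Spaces}\label{sec:spaces}

Let $P$ be a $d$-polytope. A \emph{flag} of $P$ is a maximal chain of faces, and two flags are adjacent if they differ in exactly one face. We use the standard fact that this \emph{flag graph} is connected and $d$-regular \cite[Chapters 1 and 2]{MS}.

\begin{definition}[Centered realization space \cite{AZ,Rob}]
A \emph{configuration} $p\in\R^{d(f_0+f_{d-1})}$ assigns a vector $p_v\in\R^d$ to each vertex $v$ of $P$ and a vector $p_F\in\R^d$ to each facet $F$. It belongs to $\RC P$ if the $p_v$ are the vertices, and $\ip{p_F}{\cdot}\le1$ are the facet inequalities, of a polytope that is combinatorially equivalent to $P$ under this labeling.
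\end{definition}

The following description is well known; we include a proof for completeness.

\begin{proposition}\label{prop:equations}
A configuration $p$ lies in $\RC P$ if and only if $\ip{p_v}{p_F}=1$ for $v\in F$ and $\ip{p_v}{p_F}<1$ for $v\notin F$.
\end{proposition}

\begin{proof}
The conditions are clearly necessary. Assume that they hold, and let $Q=\conv\{p_v\}$. For a face $H$ of $P$, let $H'$ be the face of $Q$ on which $\ip{p_F}{\cdot}=1$ for all facets $F\supseteq H$. Then $p_v\in H'$ if and only if $v\in H$, so $H\mapsto H'$ is an order embedding of face lattices. Since $\dim Q\le d$, it takes flags to flags, and $\dim Q=d$. An injective homomorphism between connected $d$-regular graphs is onto. Hence every flag of $Q$, and so every face of $Q$, is in the image.
\end{proof}

Thus $\RC P$ is an open subset of the zero set of
\[
\Phi(p):=\big(\ip{p_v}{p_F}-1\big)_{v\in F}.
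\]

\begin{remark}\label{rem:projective}
Suppose that a projective transformation takes $p\in\RC P$ to $p'\in\RC P$. Acting on points and on hyperplanes, it gives a diffeomorphism between neighborhoods of $p$ and $p'$ in the space of all configurations, and it preserves incidences. So $\RC P$ has the same local structure at $p$ and at $p'$. The same holds for relabeling by a combinatorial automorphism, which permutes coordinates. It therefore suffices to study one regular 24-cell.
\end{remark}

\section{The Jacobian and the Stress Criteria}\label{sec:criteria}

Let $J(p)$ be the Jacobian matrix of $\Phi$ at $p\in\RC P$.

\begin{definition}[Stress]
A \emph{stress} at $p$ is a real function $\omega$ on the incidences $v\in F$ such that $\omega^{\top}J(p)=0$. Written out, this says that $\omega$ is in \emph{equilibrium} at each vertex $v$ and at each facet $F$:
\[
\sum_{F\ni v}\omega(v,F)\,p_F=0,\qquad\qquad \sum_{v\in F}\omega(v,F)\,p_v=0 .
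\]
\end{definition}

\begin{lemma}[The Jacobian Criterion; cf.\ Robertson \cite{Rob}]\label{lem:jacobian}
If the stresses at $p$ form a space of dimension $r$, then near $p$ the set $\RC P$ is contained in a smooth submanifold of dimension $\NG P+r$. If $r=0$, it coincides with this submanifold near $p$.
\end{lemma}

\begin{proof}
Apply the implicit function theorem to $f_{0,d-1}-r$ components of $\Phi$ whose gradients at $p$ are independent.
\end{proof}

By a \emph{velocity} at $p$ we mean a vector $\gamma'(0)$, where $\gamma$ is a $C^1$-curve in $\RC P$ with $\gamma(0)=p$.

\begin{lemma}[The Stress Criterion; cf.\ \cite{CW,BS}]\label{lem:cone}
Let $\omega$ be a stress at $p$, and put
\[
q(u):=\sum_{v\in F}\omega(v,F)\,\ip{u_v}{u_F},
\]
summing over all incidences. If $q(u)\ne0$ for some linear combination $u$ of velocities at $p$, then $\RC P$ is not a $C^1$-submanifold near $p$.
\end{lemma}

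\begin{proof}
Whenever $p+w\in\RC P$, we have
\[
0=\omega^{\top}\Phi(p+w)=\omega^{\top}\Phi(p)+\omega^{\top}J(p)\,w+q(w)=q(w).
\]
So $q$ vanishes on the difference quotients $(\gamma(t)-p)/t$, and hence on all velocities. On a $C^1$-submanifold the velocities at $p$ form a linear space.
\end{proof}

\begin{remark}
List the vertices and facets in some order, and suppose that for each item the vectors of the incident later items are linearly independent. Then there is no nonzero stress, because equilibrium would fail at the first item that carries a nonzero value. This is the Degeneracy Criterion of \cite{RSZ}. It does not apply to the 24-cell, where the first item has six neighbors in $\R^4$.
\end{remark}

\section{The 24-Cell}\label{sec:24}

Let $C=\{\pm1\}^4$ and $D=\{\pm e_1,\dots,\pm e_4\}$. The regular 24-cell is $\conv(C\cup2D)$, see \cite{Cox}. We call $2x$, for $x\in D$, an \emph{apex} and label it by $x$. There is one facet $F_{xy}=F_{yx}$ for each pair of orthogonal vectors $x,y\in D$, with normal $\frac12(x+y)$. Its vertices are the apexes $x$ and $y$ and the four corners of the \emph{square}
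\[
\{s\in C:\ \ip sx=\ip sy=1\}.
\]
We write $p^*\in\RC\cell$ for this realization.

\subsection{The Upper Bound}

\begin{proposition}[cf.\ \cite{RSZ}]\label{prop:upper}
At every point of $\RC\cell$, the space of stresses has dimension at most $4$.
\end{proposition}

\begin{proof}
Let $\omega$ be a stress. Call a flag $v\in E\subset R\subset F$ \emph{unstressed} if $\omega$ vanishes on the four incidences between the two ends of the edge $E$ and the two facets that contain the triangle $R$. It suffices to show that $\omega=0$ as soon as one flag is unstressed.

Take an unstressed flag and either facet $F'\supset R$. Among the four vertices of the octahedron $F'$ that are not on $E$, three form a face. So these four are affinely independent, and also linearly independent, as the hyperplane of $F'$ misses the origin. By equilibrium, $\omega$ vanishes on all incidences of $F'$. The polar polytope is again a 24-cell, so by the same argument $\omega$ vanishes on all incidences of both ends of $E$.

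By the first conclusion the flag stays unstressed if we change $E$, and by the second if we change $R$. Changing $v$ or $F$ does not affect the condition. As the flag graph is connected, all flags are unstressed, and $\omega=0$.
\end{proof}

\subsection{Curves of Smooth Points}

A \emph{sign matrix} is a skew-symmetric $4\times4$ matrix $S$ whose off-diagonal entries are $\pm1$. For orthogonal $x,y\in D$ put $\sigma_{xy}=\ip{Sx}{y}$, so that $\sigma_{xy}=-\sigma_{yx}=\pm1$. For $|t|<1$ define the configuration $p=p^S(t)$ by
\begin{equation}\label{eq:curve}
p_s=s\quad(s\in C),\qquad
p_x=\frac{2}{1+t^2}\,(x+tSx)\quad(x\in D),\qquad
p_{F_{xy}}=\frac{1-t\sigma_{xy}}2\,x+\frac{1+t\sigma_{xy}}2\,y .
\end{equation}
The last expression is symmetric in $x$ and $y$, and $p^S(0)=p^*$.

\begin{lemma}\label{lem:curve}
For every sign matrix $S$ and all $|t|<1$ we have $p^S(t)\in\RC\cell$.
\end{lemma}

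\begin{proof}
We check the conditions of Proposition~\ref{prop:equations} for $F=F_{xy}$. The vector $p_F$ is a strict convex combination of $x$ and $y$. So $\ip s{p_F}\le1$ for $s\in C$, with equality exactly on the square of $F$. Next,
\[
\ip{p_{\pm x}}{p_F}=\pm\frac{(1-t\sigma_{xy})+t\sigma_{xy}(1+t\sigma_{xy})}{1+t^2}=\pm1,
\]
and likewise for $\pm y$. For the other four apexes $z$, both $\ip{p_z}{x}$ and $\ip{p_z}{y}$ equal $\pm2t/(1+t^2)$, so $\ip{p_z}{p_F}<1$.
\end{proof}

\begin{proposition}\label{prop:nostress}
For every sign matrix $S$ and all $0<|t|<1$, the only stress at $p^S(t)$ is zero.
\end{proposition}

\begin{proof}
Let $\omega$ be a stress and put $\rho=(1-t)/(1+t)$, a positive number different from~$1$. Any facet can be written as $F_{x_0x_1}$ with $\sigma_{x_0x_1}=1$. Set $x_2=-x_0$ and $x_3=-x_1$, read indices modulo $4$, and let $F_n=F_{x_nx_{n+1}}$. By skew-symmetry $\sigma_{x_nx_{n+1}}=1$ for all $n$, so
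\[
2p_{F_n}=(1-t)x_n+(1+t)x_{n+1},\qquad
2p_{F_{n-1}}=(1+t)x_n-(1-t)x_{n+1}.
\]

\emph{The apexes.} Take the inner product of the equilibrium equation at the apex $x_n$ with the vector $x_{n+1}$. Only the facets $F_{n-1}$ and $F_n$ contribute, and we get
\[
\omega(x_n,F_n)=\rho\,\omega(x_n,F_{n-1}).
\]
Take the inner product of the equilibrium equation at $F_n$ with $x_n-x_{n+1}$. The square drops out, the two apexes have coefficients proportional to $1-t$ and $-(1+t)$, and we get
\[
\omega(x_{n+1},F_n)=\rho\,\omega(x_n,F_n).
\]
One trip around the cycle $x_0,F_0,x_1,F_1,x_2,F_2,x_3,F_3$ thus multiplies $\omega$ by $\rho^8\ne1$, so $\omega$ vanishes on this cycle. Since $F_0$ was arbitrary, $\omega$ vanishes on all incidences of apexes.

\emph{The cube.} Equilibrium at a facet $F$ is now a linear dependence among the four corners of its square, hence a multiple of the alternating sum. So $\omega(s,F)=c_F\,s_1s_2s_3s_4$ for some number $c_F$, and equilibrium at $s\in C$ becomes
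\[
\sum_{F\ni s}c_F\,p_F=0 .
\]
Consider this equation for a corner $s$ of the square of $F_n$ and for its neighbor $s'=s-2x_{n+1}$, and take inner products with $x_n$. In each case only the three facets of the form $F_{x_ny}$ contribute. They are the same for $s$ and $s'$, except that $F_n$ is replaced by $F_{n-1}$. Subtracting gives $c_{F_{n-1}}=\rho\,c_{F_n}$. Since $\rho^4\neq1$, we get $c_{F_0}=0$. Hence $\omega=0$.
\end{proof}

\subsection{The Regular Realization Is Singular}

\begin{theorem}\label{thm:singular}
The space $\RC\cell$ is not a $C^1$-submanifold of $\R^{192}$ near $p^*$.
\end{theorem}

\begin{proof}
We first write down a stress at $p^*$. Let $\alpha=2$ on the apexes and $\alpha=-1$ on $C$. Give each facet $F=F_{\pm e_i,\pm e_j}$ the weight $\beta(F)=\beta_{ij}=\beta_{ji}$, where
\[
\beta_{12}=\beta_{34}=1,\qquad \beta_{13}=\beta_{24}=-1,\qquad \beta_{14}=\beta_{23}=0 .
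\]
Put $\omega(v,F)=\alpha(v)\beta(F)$. Equilibrium holds at $F_{xy}$, because its two apexes sum to $2(x+y)$ and the corners of its square sum to $4(x+y)$. It holds at each vertex $v$, because the $i$th coordinate of $\sum_{F\ni v}\beta(F)\,p^*_F$ is a multiple of $\sum_{j\ne i}\beta_{ij}=0$.

By \eqref{eq:curve}, the velocity $u=u(S)$ of the curve $p^S$ at $t=0$ is
\[
u_s=0,\qquad u_x=2Sx,\qquad u_{F_{xy}}=\tfrac12\ip{Sx}{y}\,(y-x).
\]
This formula is linear in $S$. Take two sign matrices that differ only in the positions $(1,2)$ and $(2,1)$. Half their difference is, up to sign, the matrix $T$ with $Te_1=e_2$, $Te_2=-e_1$ and $Te_3=Te_4=0$. So $u=u(T)$ is a linear combination of velocities. It satisfies $u_s=0$ and $\ip{u_x}{u_{F_{xy}}}=\ip{Tx}{y}^2$. The latter is $1$ for the eight incidences of apexes with the facets $F_{\pm e_1,\pm e_2}$, where $\omega=2$, and it is $0$ otherwise. Thus $q(u)=16\ne0$, and Lemma~\ref{lem:cone} applies.
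\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) and the lower bound in (i) follow from Proposition~\ref{prop:nostress} and Lemma~\ref{lem:jacobian}. The upper bound follows from Proposition~\ref{prop:upper} and the same lemma. Part (iii) is Theorem~\ref{thm:singular} together with Remark~\ref{rem:projective}.
\end{proof}

\begin{remark}
In the stress above we may exchange $\beta_{13}=\beta_{24}$ with $\beta_{14}=\beta_{23}$. We may also replace $\alpha$ by the function that is $s_1s_2s_3s_4$ on $C$ and $0$ on the apexes. This gives four independent stresses. With Proposition~\ref{prop:upper} it shows that $J(p^*)$ has rank exactly $140$, the value computed in \cite{RSZ}.
\end{remark}

\section{A Stronger Negative Result}\label{sec:top}

\begin{theorem}\label{thm:top}
The space $\RC\cell$ is not a topological manifold near $p^*$.
\end{theorem}

For this we need one classical theorem about group actions.

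\begin{theorem}[Smith; see {\cite[Chapter V, Theorem 2.2]{Bor}} or {\cite[Section V.20]{Bre}}]\label{thm:smith}
If a finite $2$-group $G$ acts continuously on a topological manifold $M$, then each component of the fixed set $M^G$ is a cohomology manifold over $\Z/2$. In particular, if $M^G$ is locally a polyhedron at $p$, then the local homology $H_*(M^G,M^G\setminus\{p\};\Z/2)$ has total dimension one.
\end{theorem}

(The sources treat a group of order $2$ acting on a generalized manifold. The version above follows by induction, factoring out a central subgroup of order $2$.)

Let $G$ be the group of order $16$ generated by the sign changes of the last three coordinates of $\R^4$ and the exchange of the last two. It permutes the vertices and the facets $\nu$ of the regular 24-cell. So it acts on $\RC\cell$ by $(gp)_{g\nu}=g\,p_\nu$, and it fixes $p^*$. We call the fixed realizations \emph{symmetric}.

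\begin{proposition}\label{prop:fixed}
Near $p^*$, the set of symmetric realizations is homeomorphic to a neighborhood of the origin in $\R^5\times\{(h,l)\in\R^2: hl=0\}$, with $p^*$ corresponding to the origin.
\end{proposition}

\begin{proof}
The orbits of vertices are represented by $\pm e_1$, $e_2$, $e_3$ and $s^\pm=(\pm1,1,1,1)$. The orbits of facets are represented by $F_{\pm e_1,e_2}$, $F_{\pm e_1,e_3}$, $F_{e_3e_4}$ and $F_{e_2e_3}$. A symmetric configuration amounts to choosing, for each representative, a vector that is fixed by its stabilizer.

The projective transformations
\[
\xi\ \longmapsto\ \frac{(\lambda_0+\lambda_1\xi_1,\ \lambda_2\xi_2,\ \lambda_3\xi_3,\ \lambda_3\xi_4)}{1+\lambda_4\xi_1}
\]
near the identity form a $5$-dimensional local group that commutes with $G$. For each symmetric realization near $p^*$, exactly one of them achieves
\[
p_{\pm e_1}=\pm2e_1,\qquad p_{e_3}=2e_3,\qquad p_{e_2}=(2h,2,0,0)\quad\text{for some }h,
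\]
and it depends continuously on the realization. Indeed, the M\"obius map on the first coordinate is determined by its three prescribed values, and then so are $\lambda_2$ and $\lambda_3$. This splits off the factor $\R^5$, and it remains to find the realizations normalized in this way.

The incidences of the apexes say precisely that, for some numbers $k$ and $l$,
\begin{align*}
2p_{F_{\pm e_1,e_2}}&=(\pm1,\,1\mp h,\,0,\,0), & 2p_{F_{e_3e_4}}&=(k,\,0,\,1,\,1),\\
2p_{F_{\pm e_1,e_3}}&=(\pm1,\,0,\,1,\,0), & 2p_{F_{e_2e_3}}&=(l,\,1-hl,\,1,\,0).
\end{align*}
Up to symmetry, the other incidences are those of $s^\pm$ with these four facets. The last two coordinates of $p_{s^\pm}$ are equal, so the incidences with $F_{\pm e_1,e_2}$, $F_{\pm e_1,e_3}$ and $F_{e_3e_4}$ determine
\[
p_{s^\pm}=\frac2{2\mp k}\Big(\pm1,\ \frac{1\mp k}{1\mp h},\ 1\mp k,\ 1\mp k\Big).
\]
The incidence with $F_{e_2e_3}$ then reads
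\[
(1-hl)(1\mp k)=(1\mp h)(1\mp l).
\]
Adding and subtracting the equations for the two signs shows that they are equivalent to $hl=0$ and $k=h+l$. The strict inequalities hold automatically near $p^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Suppose that an open neighborhood of $p^*$ in $\RC\cell$ is a topological manifold. The intersection $M$ of its $G$-translates is then a $G$-invariant manifold containing $p^*$. By Proposition~\ref{prop:fixed}, near $p^*$ the set $M^G$ consists of four $6$-dimensional half-spaces glued along their common boundary. Its local homology at $p^*$ is $(\Z/2)^3$ in degree $6$, contradicting Theorem~\ref{thm:smith}.
\end{proof}

\section{Other Models}

As in \cite{RSZ}, the negative results carry over to two other common models. Let $\mathcal R(P)\subset\R^{df_0}$ be the set of vertex tuples of all realizations of $P$. Richter-Gebert's model $\mathcal{RG}(P)$ from \cite{RG} is the subset on which $d+1$ chosen vertices, affinely independent in every realization, are placed at $0,e_1,\dots,e_d$.

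\begin{corollary}
Neither $\mathcal R(\cell)$ nor $\mathcal{RG}(\cell)$ is a smooth submanifold, or a topological manifold, near an affine image of the regular 24-cell.
\end{corollary}

\begin{proof}
Each facet normal is locally a smooth function of four vertices of the facet. So near $p^*$, the space $\RC\cell$ is the graph over $\mathcal R(\cell)$ of a smooth map defined on an open subset of $\R^{96}$. Moreover, reading off the affine map that sends $0,e_1,\dots,e_4$ to the five chosen vertices identifies $\mathcal R(\cell)$ with $\mathrm{Aff}(\R^4)\times\mathcal{RG}(\cell)$, by a diffeomorphism of ambient open sets. If either model were a manifold of either kind at such a point, then $\RC\cell$ would be one at $p^*$, contradicting Theorem~\ref{thm:singular} or Theorem~\ref{thm:top}.
\end{proof}

\end{document}
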